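# One countermodel for the fourteen Wijesekera-style modal logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalmonte proved that, for each of fourteen constructive modal logics, a cut-free single-succedent sequent calculus, a Hilbert system and a class of neighbourhood models determine the same logic. We give a short, self-contained proof. Its only construction is a finite model made of underivable sequents, defined in the same way for all fourteen logics. The proof needs no cut elimination, no weakening, inversion or contraction lemma, and no prime theories. Admissibility of cut and the finite model property follow as corollaries.

## 1. Introduction

Wijesekera's constructive modal logic [11] arises from classical K in two ways. One can restrict a sequent calculus to at most one formula on the right, or one can require the classical truth conditions at all intuitionistic successors. The main theorem of Dalmonte [1] says that these two recipes agree for fourteen logics, from the monotone logic M up to KT, and it axiomatises the results. We restate it as Theorem 1.

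**Known proofs.** The proof in [1] has two halves.

1. The syntactic half proves height-preserving admissibility of weakening and contraction. It then proves admissibility of cut, by a double induction with cases for pairs of rules. Finally it translates in both directions between the calculus and the Hilbert system.
2. The semantic half proves soundness and builds a canonical model from *segments*, which are prime theories paired with families of sets of prime theories. Segments are constructed for an existence lemma and again in both modal cases of the truth lemma. Each construction depends on whether the axioms C and T are present.

Dalmonte [2] uses segments for related families of logics, and de Groot [7, Theorem 4.2] records strong completeness for the base logic WM.

The simplest version of the semantic half that I know is due to Dalmonte and de Groot [3, §2.3]. They treat the fourteen logics with one extra axiom, and their argument adapts readily to the original logics. Their neighbourhoods are generated by the truth sets of the formulas under a box and by the complement of the truth set of one formula under a refuted diamond. Their worlds are still built from prime theories of the Hilbert system, so the whole syntactic half is still needed to reach the cut-free calculus.

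**What is new.** We prove completeness directly for the cut-free calculus. Of the syntactic half, only the easy translation into the Hilbert system remains. Two observations keep the work from moving into the model construction.

- Seventeen of the nineteen modal rules of [1] are instances of three schemes, governed by the size of what we call a *core* of a sequent. The same cores index the neighbourhoods. As a result, the truth lemma makes no case distinction on the logic.
- Maximising a simple closure of the antecedent gives all the saturation we need, even though antecedents are multisets. No structural property of the calculus has to be proved first.

**Credit.** Building countermodels from underivable sequents, with a two-sided truth lemma, is a classical method; see Schütte [10] and Fitting [6]. The closure operator is that of Fiorentini and Ferrari [5]. Our neighbourhoods are a cut-free counterpart of those in [3]. Worlds that record refuted diamonds appear in Mendler and de Paiva [9]. For Wijesekera's logic itself, countermodels were extracted from different calculi in [4]. We assume no result from these works.

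## 2. The theorem

Formulas are built from variables and $\bot$ using $\land,\lor,\to,\Box,\Diamond$. Put $\neg A=A\to\bot$ and $\top=\neg\bot$. The empty conjunction is $\top$ and the empty disjunction is $\bot$.

A **W-logic** $L$ is specified by its *features*. These are any subset of $\{\mathsf N,\mathsf C\}$ together with at most one of $\mathsf P,\mathsf D,\mathsf T$, where $\mathsf C$ and $\mathsf P$ do not occur together. This gives the fourteen logics of [1]. For example, WM has no features, and Wijesekera's logic WK has $\mathsf N$ and $\mathsf C$.

### Models and axioms

A *model* is a tuple $(W,\le,\mathcal N,V)$. Here $\le$ is a preorder on a nonempty set $W$, each $\mathcal N(w)$ is a family of subsets of $W$, and each $V(p)$ is upward closed. Variables and propositional connectives have their usual intuitionistic forcing clauses. Writing $\|A\|$ for the set of worlds forcing $A$, the modal clauses are:

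- $w\Vdash\Box A$ iff for every $v\ge w$, some $\alpha\in\mathcal N(v)$ is contained in $\|A\|$;
- $w\Vdash\Diamond A$ iff for every $v\ge w$, every $\alpha\in\mathcal N(v)$ meets $\|A\|$.

The *Hilbert system* $L$ extends intuitionistic propositional logic by the duality axiom $\neg(\Box A\land\Diamond\neg A)$, the monotonicity rules

$$\frac{A\to B}{\Box A\to\Box B}\qquad\qquad\frac{A\to B}{\Diamond A\to\Diamond B},$$

and the axioms for its features in the table below. An *$L$-model* satisfies the conditions for those features, for all $w$ and all $\alpha,\beta\in\mathcal N(w)$.

| Feature | Axioms | Condition |
|---|---|---|
| $\mathsf N$ | $\Box\top$ | $\mathcal N(w)\neq\emptyset$ |
| $\mathsf C$ | $\Box A\land\Box B\to\Box(A\land B)$ and $\Box(A\to B)\to(\Diamond A\to\Diamond B)$ | $\alpha\cap\beta\in\mathcal N(w)$ |
| $\mathsf P$ | $\Diamond\top$ | $\alpha\ne\emptyset$ |
| $\mathsf D$ | $\Box A\to\Diamond A$ and $\Diamond\top$ | $\alpha\cap\beta\neq\emptyset$ |
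| $\mathsf T$ | $\Box A\to A$ and $A\to\Diamond A$ | $w\in\alpha$ |

When both $\mathsf N$ and $\mathsf D$ are present, [1] omits $\Diamond\top$, which then follows from $\Box\top$ and $\Box\top\to\Diamond\top$.

### The calculus

In a sequent $\Gamma\Rightarrow\Delta$, the antecedent $\Gamma$ is a finite multiset and $\Delta$ has at most one formula. The calculus $\mathsf S.L$ has the initial sequents $\Gamma,p\Rightarrow p$ and $\Gamma,\bot\Rightarrow\Delta$, and the following propositional rules.

$$\frac{\Gamma,A,B\Rightarrow\Delta}{\Gamma,A\land B\Rightarrow\Delta}\qquad
\frac{\Gamma,A\Rightarrow\Delta\quad\ \Gamma,B\Rightarrow\Delta}{\Gamma,A\lor B\Rightarrow\Delta}\qquad
\frac{\Gamma,A\to B\Rightarrow A\quad\ \Gamma,B\Rightarrow\Delta}{\Gamma,A\to B\Rightarrow\Delta}$$

$$\frac{\Gamma\Rightarrow A\quad\ \Gamma\Rightarrow B}{\Gamma\Rightarrow A\land B}\qquad
\frac{\Gamma\Rightarrow A_i}{\Gamma\Rightarrow A_1\lor A_2}\qquad
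\frac{\Gamma,A\Rightarrow B}{\Gamma\Rightarrow A\to B}$$

With feature $\mathsf T$ it also has a left rule for $\Box$ and a right rule for $\Diamond$:

$$\frac{\Gamma,\Box A,A\Rightarrow\Delta}{\Gamma,\Box A\Rightarrow\Delta}\qquad\qquad\frac{\Gamma\Rightarrow A}{\Gamma\Rightarrow\Diamond A}.$$

To state the remaining rules, call $\Sigma\Rightarrow\Theta$ a **core** of $\Gamma\Rightarrow\Delta$ if $\Box\Sigma\subseteq\Gamma$ and $\Diamond\Theta\subseteq\Delta$ as multisets. Its **size** is $|\Sigma|+|\Theta|$. Define two sets of sizes.

- $I$ consists of $1$, together with $0$ if $L$ has $\mathsf N$, and all $n\ge2$ if $L$ has $\mathsf C$.
- $J$ is $\{1\}$ with $\mathsf P$, is $\{1,2\}$ with $\mathsf D$ but not $\mathsf C$, is $\{0,1,2,\dots\}$ with $\mathsf D$ and $\mathsf C$, and is empty otherwise.

If $\Sigma\Rightarrow\Theta$ is a core of $\Gamma\Rightarrow\Delta$ of size $n$, then $\Gamma\Rightarrow\Delta$ may be inferred from any one of these premisses:

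| Rule | Premiss | Side condition |
|---|---|---|
| $(\Box)$ | $\Sigma\Rightarrow A$ | $n\in I$ and $\Delta=\Box A$ (so $\Theta$ is empty) |
| $(\Diamond)$ | $\Sigma,A\Rightarrow\Theta$ | $n\in I$ and $\Diamond A\in\Gamma$ |
| (ser) | $\Sigma\Rightarrow\Theta$ | $n\in J$ |

There are no other rules.

These schemes have exactly the same instances as the rules of [1, Fig. 4]. Splitting $(\Diamond)$ and (ser) according to whether $\Theta$ is nonempty or empty gives the following dictionary.

| Schemes | Sizes | Rules in [1] |
|---|---|---|
| $(\Box),(\Diamond)$ | $n=1$ | $\mathsf M_\Box,\ \mathsf M_\Diamond,\ \land\text{-dual}_{\mathsf M}$ |
| $(\Box),(\Diamond)$ | $n=0$ | $\mathsf N_\Box,\ \mathsf N_\Diamond$ |
| $(\Box),(\Diamond)$ | $n\ge1$ | $\mathsf C_\Box,\ \mathsf C_\Diamond,\ \land\text{-dual}_{\mathsf C}$ |
| $(\Box),(\Diamond)$ | $n\ge0$ | $\mathsf K_\Box,\ \mathsf K_\Diamond,\ \land\text{-dual}_{\mathsf K}$ |
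| (ser) | $n=1$ | $\mathsf P_\Diamond,\ \mathsf P_\Box$ |
| (ser) | $n=2$ | $\mathsf D,\ \mathsf D_\Box$ |
| (ser) | $n\ge0$ | $\mathsf{CD},\ \mathsf{CD}_\Box$ |

(The arXiv version of that figure shows a context $\Gamma$ in the premisses of $\mathsf M_\Box$ and $\mathsf M_\Diamond$. This is a misprint. The text takes these rules over from classical rules with premiss $A\Rightarrow B$, and the printed version would derive the invalid sequent $p,\Box q\Rightarrow\Box p$.)

**Theorem 1** (Dalmonte [1]). *For every W-logic $L$ and every sequent $\Gamma\Rightarrow\Delta$, the following are equivalent.*

- (a) *$\Gamma\Rightarrow\Delta$ is derivable in $\mathsf S.L$.*
- (b) *$\bigwedge\Gamma\to\bigvee\Delta$ is a theorem of $L$.*
- (c) *$\bigwedge\Gamma\to\bigvee\Delta$ is forced at every world of every $L$-model.*

We prove (a) ⇒ (b) ⇒ (c) ⇒ (a). The first two implications are routine checks, essentially as in [1].

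## 3. The two soundness implications

### (a) implies (b)

We check that every rule preserves (b). For initial sequents and propositional rules this is intuitionistic logic. The two $\mathsf T$ rules follow directly from the two $\mathsf T$ axioms.

Write $A\vdash B$ when $A\to B$ is a theorem of $L$. Given a core $\Sigma\Rightarrow\Theta$ of $\Gamma\Rightarrow\Delta$ of size $n$, put $\gamma=\bigwedge\Gamma$ and $\sigma=\bigwedge\Sigma$. Then

$$\gamma\vdash\Box\sigma\quad\text{whenever }|\Sigma|\in I.$$

This is trivial for $|\Sigma|=1$. It follows from $\Box\top$ for $|\Sigma|=0$, and from the first $\mathsf C$ axiom for $|\Sigma|\ge2$.

*Rule $(\Box)$.* From $\sigma\vdash A$ we get $\gamma\vdash\Box\sigma\vdash\Box A$.

*Rule $(\Diamond)$.* If $\Theta$ is empty, then $A\vdash\neg\sigma$, so $\gamma\vdash\Box\sigma\land\Diamond\neg\sigma\vdash\bot$. If $\Theta=B$ and $\Sigma$ is empty, use monotonicity of $\Diamond$. If $\Theta=B$ and $\Sigma$ is nonempty, then $n\ge2$, so $L$ has $\mathsf C$ and $|\Sigma|\in I$. From $\sigma\vdash A\to B$ we get $\gamma\vdash\Box(A\to B)\land\Diamond A\vdash\Diamond B$.

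*Rule* (ser). If $n=0$, the premiss says that $\bot$ is a theorem, and the conclusion follows. If $n\in I$, the previous case with $A=\top$ gives $\gamma\land\Diamond\top\vdash\bigvee\Delta$, and $\Diamond\top$ is an axiom. Otherwise $n=2$ and $L$ has $\mathsf D$. Write $\Sigma=\Sigma',A$. The previous case, applied to the core $\Sigma'\Rightarrow\Theta$ of size $1$, gives $\gamma\land\Diamond A\vdash\bigvee\Delta$. Finally, $\gamma\vdash\Box A\vdash\Diamond A$. ∎

### (b) implies (c)

By induction on $A$, every $\|A\|$ is upward closed, so intuitionistic logic is sound. The monotonicity rules preserve validity because both modal clauses are monotone in $\|A\|$. It remains to check the modal axioms.

- *Duality.* A neighbourhood contained in $\|A\|$ cannot meet $\|\neg A\|$.
- $\mathsf N$ *and* $\mathsf P$. Every neighbourhood is contained in $\|\top\|$, and every nonempty one meets it.
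- $\mathsf C$. If $\alpha\subseteq\|A\|$ and $\beta\subseteq\|B\|$, then $\alpha\cap\beta\subseteq\|A\land B\|$. For the second axiom, let $w$ force $\Box(A\to B)$ and $\Diamond A$, and let $v\ge w$ and $\beta\in\mathcal N(v)$. Choose $\alpha\in\mathcal N(v)$ contained in $\|A\to B\|$. Then $\alpha\cap\beta$ meets $\|A\|$, so $\beta$ meets $\|B\|$.
- $\mathsf D$. If $\alpha\in\mathcal N(v)$ is contained in $\|A\|$, then every $\beta\in\mathcal N(v)$ meets $\alpha$ and hence $\|A\|$. The condition with $\alpha=\beta$ also validates $\Diamond\top$.
- $\mathsf T$. If $w\Vdash\Box A$, then $w\in\alpha\subseteq\|A\|$ for some $\alpha$. If $w\Vdash A$, then every $v\ge w$ lies in $\|A\|$ and in each of its own neighbourhoods, so $w\Vdash\Diamond A$. ∎

## 4. The countermodel: (c) implies (a)

Fix an underivable sequent $\Gamma_0\Rightarrow\Delta_0$, and let $F$ be the finite set of its subformulas. **In this section all formulas are taken from $F$.**

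Let $\operatorname{cl}\Gamma$ be the least subset of $F$ that contains the members of $\Gamma$ and contains

- $A\land B$ whenever it contains both $A$ and $B$;
- $A\lor B$ whenever it contains $A$ or $B$;
- $A\to B$ whenever it contains $B$.

Two facts are immediate. If every member of $\Gamma$ lies in $\operatorname{cl}\Pi$, then $\operatorname{cl}\Gamma\subseteq\operatorname{cl}\Pi$. A formula of the form $p$, $\bot$, $\Box A$ or $\Diamond A$ lies in $\operatorname{cl}\Gamma$ only if it lies in $\Gamma$.

Call an underivable sequent $\Gamma\Rightarrow\Delta$ **maximal** if no underivable $\Pi\Rightarrow\Delta$ has $\operatorname{cl}\Pi\supsetneq\operatorname{cl}\Gamma$. Let $W$ be the set of maximal sequents, keeping just one for each value of the pair $(\operatorname{cl}\Gamma,\Delta)$. Write $w\in W$ as $\Gamma_w\Rightarrow\Delta_w$, and put

$$A^+=\{w\in W: A\in\operatorname{cl}\Gamma_w\},\qquad A^-=\{w\in W:\Gamma_w\Rightarrow A\text{ is underivable}\},$$

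$$[\Sigma\Rightarrow\Theta]=\bigcap_{A\in\Sigma}A^+\ \cap\ \bigcap_{B\in\Theta}B^-,$$

where the empty intersection is $W$. The model is defined by

$$w\le v\iff\operatorname{cl}\Gamma_w\subseteq\operatorname{cl}\Gamma_v,\qquad V(p)=p^+,$$

$$\mathcal N(w)=\{\,[s] : s\text{ is a core of }w\text{ with size in }I\,\}.$$

Variables outside $F$ are false everywhere. Every set $A^+$ is upward closed.

**Lemma 2.** *If $\Gamma\Rightarrow\Delta$ is underivable, then $[\Gamma\Rightarrow\Delta]$ contains a world $v$ with $\Delta_v=\Delta$.*

*Proof.* Among the underivable sequents $\Pi\Rightarrow\Delta$ with $\operatorname{cl}\Pi\supseteq\operatorname{cl}\Gamma$, choose one with $\operatorname{cl}\Pi$ as large as possible. It is maximal. Let $v$ be its representative in $W$. ∎

In particular, $W$ is nonempty. Note also that if $\Gamma$ includes $\Gamma_w$, then the world $v$ of Lemma 2 satisfies $v\ge w$.

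**Lemma 3.** *The following inclusions hold, those in the last line when $L$ has $\mathsf T$.*

$$\begin{aligned}
(A\land B)^+&\subseteq A^+\cap B^+ &\qquad (A\land B)^-&\subseteq A^-\cup B^-\\
(A\lor B)^+&\subseteq A^+\cup B^+ & (A\lor B)^-&\subseteq A^-\cap B^-\\
(A\to B)^+&\subseteq A^-\cup B^+\\
(\Box A)^+&\subseteq A^+ & (\Diamond A)^-&\subseteq A^-
\end{aligned}$$

*Proof.* The right column consists of the contrapositives of the right rules.

For the left column, let $G$ be the compound formula, and let $w=(\Gamma\Rightarrow\Delta)$ lie in $G^+$. If $G\notin\Gamma$, then $G$ entered $\operatorname{cl}\Gamma$ by a closure clause, and that clause gives the claim.

If $G\in\Gamma$, then $w$ is the conclusion of the left rule for $G$, so some premiss of that rule is underivable. If this is the premiss $\Gamma\Rightarrow A$ of the implication rule, then $w\in A^-$. Any other premiss has the form $\Pi\Rightarrow\Delta$ with $\operatorname{cl}\Gamma\subseteq\operatorname{cl}\Pi$, because $G$ either remains in $\Pi$ or is recovered by a closure clause. By maximality, $\operatorname{cl}\Pi=\operatorname{cl}\Gamma$. So the components of $G$ displayed in that premiss lie in $\operatorname{cl}\Gamma$, as claimed. ∎

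**Lemma 4.** *The model is an $L$-model.*

*Proof.* Let $s,t$ be cores of $w$ of sizes $m,n\in I$. Form $s\cup t$ by taking the larger multiplicity of each formula on each side. It is a core of $w$, its size lies between $\max(m,n)$ and $m+n$, and $[s\cup t]=[s]\cap[t]$.

- $\mathsf N$. The empty core gives $W\in\mathcal N(w)$.
- $\mathsf C$. Here $I$ is upward closed, so $[s\cup t]\in\mathcal N(w)$.
- $\mathsf P$ *and* $\mathsf D$. A core $r$ of $w$ with size in $J$ is underivable, since otherwise (ser) would derive $w$. So $[r]\ne\emptyset$ by Lemma 2. For size $0$ we also have $[r]=W\neq\emptyset$. With $\mathsf P$, the size of $s$ lies in $J\cup\{0\}$. With $\mathsf D$, the size of $s\cup t$ does.
- $\mathsf T$. By Lemma 3, $w\in A^+$ whenever $\Box A\in\Gamma_w$, and $w\in B^-$ if $\Delta_w=\Diamond B$. So $w\in[s]$. ∎

**Lemma 5** (truth lemma). *Every world in $G^+$ forces $G$, and no world in $G^-$ forces $G$.*

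*Proof.* We use induction on $G$.

*Variables and $\bot$.* We have $\|p\|=p^+$. If $w\in p^+$, then $\Gamma_w\Rightarrow p$ is initial, so $w\notin p^-$. No world forces $\bot$, and $\bot^+$ is empty because worlds are underivable.

*Conjunction and disjunction.* Apply Lemma 3 and the induction hypothesis.

*$G=A\to B$.* Let $w\in G^+$ and $v\ge w$. By Lemma 3, $v\in A^-\cup B^+$, so $v\nVdash A$ or $v\Vdash B$. Hence $w\Vdash G$.

Let $w\in G^-$. Then $\Gamma_w,A\Rightarrow B$ is underivable, so Lemma 2 gives $v\ge w$ in $A^+\cap B^-$. Hence $w\nVdash G$.

*$G=\Box A$.* Let $w\in G^+$ and $v\ge w$. Then $\Box A\in\Gamma_v$, so $A^+\in\mathcal N(v)$, by a core of size $1$. Since $A^+\subseteq\|A\|$, we get $w\Vdash G$.

Let $w\in G^-$. Lemma 2 gives $v\ge w$ with $\Delta_v=\Box A$. Each $\alpha\in\mathcal N(v)$ is $[\Sigma\Rightarrow\ ]$ for a core of $v$ with size in $I$. The sequent $\Sigma\Rightarrow A$ is underivable, since otherwise $(\Box)$ would derive $v$. By Lemma 2, $\alpha\cap A^-=[\Sigma\Rightarrow A]$ is nonempty. So no neighbourhood of $v$ is contained in $\|A\|$, and $w\nVdash G$.

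*$G=\Diamond A$.* Let $w\in G^+$ and $v\ge w$, so that $\Diamond A\in\Gamma_v$. Each $\alpha\in\mathcal N(v)$ is $[\Sigma\Rightarrow\Theta]$ for a core of $v$ with size in $I$. The sequent $\Sigma,A\Rightarrow\Theta$ is underivable, since otherwise $(\Diamond)$ would derive $v$. By Lemma 2, $\alpha\cap A^+=[\Sigma,A\Rightarrow\Theta]$ is nonempty. So $\alpha$ meets $\|A\|$, and $w\Vdash G$.

Let $w\in G^-$. Lemma 2 gives $v\ge w$ with $\Delta_v=\Diamond A$. Then $A^-\in\mathcal N(v)$, by a core of size $1$. Since $A^-$ does not meet $\|A\|$, we get $w\nVdash G$. ∎

By Lemma 2, there is a world in $[\Gamma_0\Rightarrow\Delta_0]$. By Lemma 5, it forces $\bigwedge\Gamma_0$ and does not force $\bigvee\Delta_0$. By Lemma 4, (c) fails for $\Gamma_0\Rightarrow\Delta_0$. **This proves Theorem 1.** ∎

## 5. Consequences

The proof of the theorem is complete. The same construction gives the following with little extra work.

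**Structural rules.** Weakening, contraction and cut preserve (c), so they are admissible in every $\mathsf S.L$. This does not give the preservation of height that [1] proves for weakening and contraction on the way to cut admissibility. Theorem 1 does not require it.

**Finite models.** An underivable sequent with $k$ subformulas fails in an $L$-model with at most $(k+1)2^k$ worlds, since that bounds the number of pairs $(\operatorname{cl}\Gamma,\Delta)$. Hence every W-logic has the finite model property and is decidable.

**Relational models.** In [1, §5] it is conjectured that WMC and its extensions can be characterised by relational models with non-normal worlds, a notion due to Kripke [8]. Such a model amounts to a neighbourhood model with $\mathcal N(w)=\{R(w)\}$ at normal worlds and $\mathcal N(w)=\emptyset$ at the others, where $R(w)$ is the set of $R$-successors of $w$. It always satisfies the condition for $\mathsf C$.

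Conversely, in a finite model satisfying that condition, every nonempty $\mathcal N(w)$ has a least member. Discarding the other members changes no truth value and preserves the conditions for $\mathsf N$, $\mathsf D$ and $\mathsf T$. So the six logics with $\mathsf C$ are sound and complete for such relational models. Here $\mathsf N$ says that all worlds are normal, while $\mathsf D$ and $\mathsf T$ say that $R$ is serial, respectively reflexive, at normal worlds.

**Infinite sets of premisses.** Strong completeness also follows. Run Section 4 with $F$ the set of all formulas, arbitrary sets as antecedents, and finite cores. Call $\Gamma\Rightarrow\Delta$ derivable if (b) holds for some finite subset of $\Gamma$. By Section 3, this notion is closed under all the rules.

Finiteness of $F$ was used only in Lemma 2. There, Zorn's lemma now gives an inclusion-maximal $\Pi\supseteq\Gamma$ with $\Pi\Rightarrow\Delta$ underivable. This sequent is maximal in our sense, because replacing an antecedent by its closure adds only consequences and so preserves underivability. The rest is unchanged. Thus, if $A$ is not deducible in $L$ from a set $\Gamma$, some world of an $L$-model forces all of $\Gamma$ and does not force $A$.
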